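\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\p}[1]{(\ref{#1})}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\Db}{\overline D}
\newcommand{\Fb}{\overline F}
\newcommand{\Lb}{\overline L}
\newcommand{\Ab}{\overline A}
\newcommand{\Bb}{\overline B}
\newcommand{\Gb}{\overline G}
\newcommand{\Gam}{\overline\Gamma}
\newcommand{\Phb}{\overline\Phi}
\newcommand{\phb}{\overline\phi}
\newcommand{\eps}{\epsilon}
\newcommand{\epb}{\overline\epsilon}
\newcommand{\cL}{{\cal L}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cX}{{\cal X}}
\newcommand{\cY}{{\cal Y}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\diag}{diag}
\begin{document}

\begin{center}
{\LARGE\bf Bi-Hamiltonian $N=2$ supersymmetric}\\[0.5cm]
{\LARGE\bf matrix $(q,s)$-KdV hierarchies}\\[0.8cm]
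Claude. Autonomous unpublished manuscript
\end{center}

\bigskip
\centerline{\bf Abstract}
\medskip

We construct $N=2$ supersymmetric matrix $(q,s)$-KdV hierarchies for every order $q$ of the Lax operator. Their supersymmetries close on the $q$-th flow, and $q=1$ gives the extended hierarchies of Krivonos and Sorin. In the absence of the additional chiral fields we prove that they are all bi-Hamiltonian. In particular, the third family of $N=2$ KdV hierarchies, which includes the $a=5/2$ Boussinesq hierarchy, has a local first Hamiltonian structure compatible with the $N=2$ super $W_{s+1}$ algebra. It is the bosonic quadratic Gelfand--Dickey bracket written in $N=2$ superspace.

\newpage

\noindent{\bf 1. Introduction.}
Three series of integrable hierarchies are associated with the $N=2$ super $W$ algebras \cite{lm,bikp,y,bks}. Two of them are described by chirality preserving Lax operators \cite{dg}. For the third one, and for its matrix extension by chiral and antichiral superfields, Krivonos and Sorin \cite{ks} conjectured the Lax operator
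\begin{equation}
L=I\partial-D(\cL^{-1}\Db\cL),\qquad
\cL=I\partial^s+\sum_{j=1}^{s}J_j\partial^{s-j}+\Fb\partial^{-1}F,
\label{ks}
\end{equation}
and computed the lowest flows at $s\le3$. Delduc and Gallot \cite{dg2} then proved in the scalar case that all the flows are consistent, commute, and are generated by superfield Hamiltonians through the $N=2$ $W_{s+1}$ bracket or its extension.

This falls short of the bosonic theory in two respects. First, the bosonic limit of \p{ks} at $F=\Fb=0$ is only the $q=1$ member of the series of $(q,s)$-KdV hierarchies, whose Lax operators are ratios of differential operators of orders $s+q$ and $s$ \cite{bx}. Second, the bosonic hierarchies are bi-Hamiltonian. For the third family this is known for the $a=4$ KdV hierarchy ($s=1$) \cite{op} but, to our knowledge, for no $s\ge2$. The search for a first Hamiltonian structure of the $N=2$ Boussinesq equation in \cite{bikp} succeeded only at $a=-2$, and a single quadratic structure was expected and found in \cite{dg2}. More recent constructions of hierarchies on $W$-superalgebras start from a semisimple element of a loop superalgebra \cite{suh,cs}, from a scalar $N=1$ operator \cite{cs2}, or from a nilpotent element with equal Jordan blocks \cite{cls}. As far as we know, they settle neither point.

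In this letter we close both gaps. We construct the extended matrix hierarchies for all $q$, with two local fermionic symmetries whose anticommutator is the $q$-th flow. At $F=\Fb=0$ we find two compatible local Poisson brackets for all $q$, $s$ and matrix sizes. Both results come from writing $L$ as the Berezinian of a supermatrix operator. The use of quasideterminants for $W$ algebras is due to De Sole, Kac and Valeri \cite{dskv}, and the expression of a Berezinian through a Gauss decomposition is familiar from super Yangians \cite{gow}.

\bigskip

\noindent{\bf 2. Extended matrix $N=2$ super $(q,s)$-KdV hierarchy.}
We work with matrix pseudo-differential operators in $\partial=\partial/\partial z$ and use their standard properties \cite{dickey}. The subscripts $+$ and $-$ select the differential part and the remainder, $\res$ is the coefficient of $\partial^{-1}$, and $\Tr O=\int dz\,\tr\res O$ vanishes on graded commutators. The word ``local'' means polynomial in the fields and their $z$-derivatives. A differential operator $O=\sum o_j\partial^j$ acts on matrix functions from the left and from the right,
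$O\cdot f=\sum o_jf^{(j)}$ and $f\cdot O=\sum(-1)^j(fo_j)^{(j)}$, so that
\begin{equation}
(Of\partial^{-1})_-=(O\cdot f)\partial^{-1},\qquad
(\partial^{-1}fO)_-=\partial^{-1}(f\cdot O).
\label{act}
\end{equation}

Fix integers $q,k\ge1$ and $s,n,m\ge0$ with $s+n+m>0$, and put $r=s+q$. Our basic object is the supermatrix with $k\times k$ blocks
\begin{equation}
M=\begin{pmatrix}\cK&\beta\\ \gamma&\cL\end{pmatrix}
=M_++\Phb\partial^{-1}\Phi,\qquad
\Phb=\begin{pmatrix}\phb\\ \Fb\end{pmatrix},\qquad \Phi=(\phi,\,F).
\label{M}
\end{equation}
Here $\cK_+=I\partial^r+\ldots$ and $\cL_+=I\partial^s+\sum_{j=1}^sJ_j\partial^{s-j}$ are generic bosonic differential operators, while $\beta_+$ and $\gamma_+$ are generic fermionic ones of order at most $s-1$. The matrices $F$ and $\Fb$ have sizes $(n+m)\times k$ and $k\times(n+m)$. The $a$-th row of $F$ and the $a$-th column of $\Fb$ have Grassmann parity $d_a$, with $d_a=0$ for $a\le n$ and $d_a=1$ otherwise. The matrices $\phi,\phb$ have the same sizes and the opposite parities. The independent fields are the entries of $\Phi$, $\Phb$ and the free coefficients of $M_+$. We write $\sigma=\diag((-1)^{d_a})$ and denote the $2\times2$ matrix units by $e_{ij}$. A $k\times k$ operator multiplies a block matrix blockwise.

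The Lax operator is the Berezinian of $M$, in either of its two orderings:
\begin{equation}
L=\cL^{-1}(\cK-\beta\cL^{-1}\gamma)=I\partial^q+w\partial^{q-1}+\ldots,
\qquad \Lb=\cL L\cL^{-1}.
\label{L}
\end{equation}
With $\Gamma=\cL^{-1}\gamma$ and $\Gam=\beta\cL^{-1}$, both of negative order, the Gauss decomposition reads
\begin{equation}
M=\Gb\Delta G,\qquad \Gb=1+\Gam e_{12},\quad
\Delta=\diag(\cL L,\cL),\quad G=1+\Gamma e_{21}.
\label{gauss}
\end{equation}
We define the flows $\partial_p=\partial/\partial t_p$, $p=1,2,\ldots$, and two fermionic derivations $D,\Db$ by a common rule,
\begin{equation}
\delta M=\Bb M-MB,\qquad \delta\Phb=\Bb\cdot\Phb,\qquad
\delta\Phi=-\Phi\cdot B,
\label{rule}
\end{equation}
where
\begin{equation}
\begin{array}{lll}
\delta=\partial_p:&\ \Bb_p=(\Gb\,\Lb^{p/q}\Gb^{-1})_+,&\ B_p=(G^{-1}L^{p/q}G)_+,\\[1mm]
\delta=\eps D:&\ \Bb=-\eps\, e_{21},&\ B=-\eps L_+e_{21},\\[1mm]
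\delta=\epb\,\Db:&\ \Bb=\epb\,\Lb_+e_{12},&\ B=\epb\, e_{12},
\end{array}
\label{B}
\end{equation}
and $\eps,\epb$ are fermionic constants. These derivations commute with $\partial$ and always act on the coefficients of an operator.

{\em Equations \p{rule}, \p{B} are consistent and local. The flows are linearly independent, have the Lax form $\partial_pL=[(L^{p/q})_+,L]$, and satisfy
\begin{equation}
D^2=\Db^2=0,\quad \{D,\Db\}=-\partial_q,\quad
[\partial_p,D]=[\partial_p,\Db]=[\partial_p,\partial_l]=0 .
\label{alg}
\end{equation}
All these derivations annihilate $w$ and the Hamiltonians}
\begin{equation}
H_p=\frac qp\Tr L^{p/q}.
\label{H}
\end{equation}

To prove this, let us first write out the fermionic transformations:
\begin{equation}
\begin{array}{llll}
D\cL=-\beta,& D\beta=0,& D\gamma=\cL L_+-\cK,& D\cK=-\beta L_+,\\[1mm]
\Db\cL=\gamma,& \Db\gamma=0,& \Db\beta=\Lb_+\cL-\cK,& \Db\cK=\Lb_+\gamma,\\[1mm]
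DF=0,& D\phb=0,& D\Fb=-\phb,& D\phi=\sigma F\cdot L_+,\\[1mm]
\Db\,\Fb=0,& \Db\phi=0,& \Db F=\sigma\phi,& \Db\,\phb=\Lb_+\cdot\Fb .
\end{array}
\label{susy}
\end{equation}
Applying the Leibniz rule to $\Gamma$, $\Gam$ and $\cL L=\Lb\cL=\cK-\beta\Gamma=\cK-\Gam\gamma$, we get
\begin{equation}
\begin{array}{llll}
D\Gamma=-L_-,& D\Gam=-\Gam^2,& DL=0,& D\Lb=[\Lb,\Gam],\\[1mm]
\Db\,\Gam=-\Lb_-,& \Db\Gamma=-\Gamma^2,& \Db\,\Lb=0,& \Db L=[L,\Gamma].
\end{array}
\label{susy2}
\end{equation}
The last two columns also hold for fractional powers. Hence $A_p=(L^{p/q})_+$ and $\Ab_p=(\Lb^{p/q})_+$ obey $DA_p=\Db\,\Ab_p=0$, $\Db A_p=[A_p,\Gamma]_+$, $D\Ab_p=[\Ab_p,\Gam]_+$, and
\begin{equation}
\Bb_p=\begin{pmatrix}\Ab_p&-D\Ab_p\\0&\Ab_p\end{pmatrix},\qquad
B_p=\begin{pmatrix}A_p&0\\ \Db A_p&A_p\end{pmatrix}.
\label{Bp}
\end{equation}
In the variables \p{gauss} the flow of $M$ becomes
\begin{equation}
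\partial_p\cL=\Ab_p\cL-\cL A_p,\quad \partial_pL=[A_p,L],\quad
\partial_p\Gamma=[A_p,\Gamma]_-,\quad \partial_p\Gam=[\Ab_p,\Gam]_- .
\label{flows}
\end{equation}
Indeed, these equations say that $\partial_p\Gb=\Bb_p\Gb-\Gb\,\Ab_p$, $\partial_p\Delta=\Ab_p\Delta-\Delta A_p$ and $\partial_pG=A_pG-GB_p$. They combine to give \p{rule}, and the Gauss decomposition is unique.

Since $\partial_p\cL=\cL(L^{p/q})_--(\Lb^{p/q})_-\cL$ and $\partial_pL=[L,(L^{p/q})_-]$, all the variations of $\cL,L,\Gamma,\Gam$ found above have orders at most $s-1$, $q-2$, $-1$, $-1$, respectively. So they preserve $w$ and the prescribed form of $M_+$. Moreover, $(\Bb M-MB)_-=\delta(\Phb\partial^{-1}\Phi)$ by \p{act}. This proves consistency and locality. Each variation of $L^{p/q}$ is a commutator, so the $H_p$ are invariant. As usual, the Lax equations for $L$ and $\Lb$ imply
\begin{equation}
\partial_pA_l-\partial_lA_p=[A_p,A_l],\qquad
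\partial_p\Ab_l-\partial_l\Ab_p=[\Ab_p,\Ab_l],
\label{zs}
\end{equation}
while \p{susy2} gives $D\Db A_p=-[L^{p/q},L_-]_+=-\partial_qA_p$ and likewise $\Db D\Ab_p=-\partial_q\Ab_p$.

Each relation in \p{alg} states that a derivation vanishes, so it can be tested on a generating set of fields. The relation $D^2=0$ is evident on $\cL,\beta,L,\Gamma,\Phi,\Phb$, and $\Db^2=0$ is evident on $\cL,\gamma,\Lb,\Gam,\Phi,\Phb$. Next, \p{rule} and \p{Bp}--\p{zs} give
\begin{align*}
D\partial_p\cL&=(D\Ab_p)\cL-\Ab_p\beta+\beta A_p=-\partial_p\beta,\\
D\partial_p\Fb&=(D\Ab_p)\cdot\Fb-\Ab_p\cdot\phb=-\partial_p\phb,\\
D\partial_p\Gamma&=-[A_p,L_-]_-=-\partial_pL_-,\qquad D\partial_pL=0,\qquad D\partial_pF=0,\\
D\partial_p\phi&=\sigma F\cdot(\partial_qA_p-A_qA_p)
=\sigma F\cdot(\partial_pA_q-A_pA_q)=\partial_p(\sigma F\cdot A_q).
\end{align*}
Thus $[\partial_p,D]$ vanishes on $\cL,\Fb,\Gamma,L,F,\phi$. It anticommutes with $D$, so it also vanishes on $\beta$ and $\phb$. The same argument proves $[\partial_p,\Db]=0$, starting from
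\begin{gather*}
\Db\partial_p\cL=\partial_p\gamma,\quad \Db\partial_pF=\sigma\partial_p\phi,\quad
\Db\partial_p\Gam=-\partial_p\Lb_-,\quad \Db\partial_p\Lb=0,\quad\Db\partial_p\Fb=0,\\
\Db\partial_p\phb=(\partial_q\Ab_p+\Ab_p\Ab_q)\cdot\Fb=\partial_p(\Ab_q\cdot\Fb).
\end{gather*}
The derivations $[\partial_p,\partial_l]$ and $\{D,\Db\}+\partial_q$ therefore commute with $D$ and $\Db$, and it is enough to test them on $\cL,L,F,\Fb$. The former vanishes there by \p{zs}. The latter vanishes on $\cL,F,\Fb$ by \p{susy}, and on $L$ because $D\Db L=-[L,L_-]=-[L_+,L]$.

Finally, the flows have different scaling dimensions, so they are independent if none of them is zero. For $n+m>0$ we have $\partial_p\Fb=\Fb^{(p)}+\ldots$, where the dots stand for nonlinear terms. For $n=m=0$, evaluate the flow at $\beta=\gamma=0$, $\cK=\cL\partial^q$. There $\partial_p\cL=([\partial^p,\cL]\cL^{-1})_-\cL$, and so $\partial_pJ_s=J_s^{(p)}+\ldots$\,. This completes the proof.

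Owing to \p{alg}, every field is the lowest component of a superfield on the $N=2$ superspace $(t_q,\theta,\ov\theta)$, with covariant derivatives $D,\Db$. We use the same letter for both. By \p{susy2} the Lax operator takes the superfield form
\begin{equation}
L=A_q-D(\cL^{-1}\Db\cL),\qquad DA_q=0,\qquad DF=0,\qquad\Db\,\Fb=0 .
\label{suplax}
\end{equation}
At $q=1$ and $w=0$ we have $B_1=\Bb_1=\partial$, so $t_1$ is identified with $z$. Then $\cK=\cL\partial-D\Db\cL$, and our fields are exactly the components of the unconstrained superfields $J_j$ and of the (anti)chiral superfields $F,\Fb$. We recover \p{ks}, whose consistency is thereby proved for all $s,k,n,m$. For any $q$, the bosonic limit at $n=m=0$ is $\Lb=\cK\cL^{-1}$, the Lax operator of the matrix $(q,s)$-KdV hierarchy.

\bigskip

\noindent{\bf 3. Second Hamiltonian structure.}
In this section and the next one $s\ge1$. Fermionic functionals are multiplied by fermionic parameters, so that all functionals and supermatrices are even.

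We need an operator form of the classical $W$-superalgebras of type $gl$. Let the indices $\mu,\nu$ label the Jordan blocks of an even nilpotent matrix. Each block has a parity and a length $\ell_\mu$. Consider the supermatrix differential operators
\begin{equation}
M_{\mu\nu}=\delta_{\mu\nu}\partial^{\ell_\mu}
+\sum_{0\le j<\min(\ell_\mu,\ell_\nu)}u^j_{\mu\nu}\partial^j ,
\label{normal}
\end{equation}
and put $\Str O=\int dz\,\str\res O$. We call $X$ a gradient of a local functional $H$ if
\begin{equation}
\delta H=\Str(X\delta M),\qquad
((MX)_{\mu\nu})_-=0\quad\mbox{for }\ell_\mu<\ell_\nu .
\label{grad}
\end{equation}
The second condition can always be met. For a fixed $\nu$, let $N$ be the submatrix of $M$ on the indices with $\ell_\mu<\ell_\nu$, and subtract $\sum_\rho(N^{-1})_{\mu\rho}((MX)_{\rho\nu})_-$ from $X_{\mu\nu}$. This correction has order at most $-\ell_\mu-1$ and does not affect the first condition.

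{\em The fields $u^j_{\mu\nu}$ generate the $W$-superalgebra of the given nilpotent matrix. The bracket of functionals $H,\widetilde H$ with gradients $X,Y$ is}
\begin{equation}
\{H,\widetilde H\}_2=\Str\left[Y\left((MX)_+M-M(XM)_+\right)\right].
\label{br2}
\end{equation}

The derivation adapts the classical comparison of the Drinfeld--Sokolov and Gelfand--Dickey brackets \cite{ds,dickey} to blocks of unequal lengths; see also \cite{dskv}. Take supermatrices with indices $(\mu,j)$, $0\le j<\ell_\mu$, and let $\Lambda$ have unit entries at the positions $((\mu,j),(\mu,j+1))$. Let $\mathfrak b$ (respectively $\mathfrak n$) consist of the matrices whose entries $((\mu,j),(\nu,l))$ vanish unless $l\le j$ (respectively $l<j$). The Drinfeld--Sokolov reduction \cite{ds,fortw,suh} defines the $W$-superalgebra on the functionals of
\[
\cD=\partial-\Lambda+u,\qquad u(z)\in\mathfrak b,
\]
which are invariant under $\cD\to g\cD g^{-1}$, $g(z)\in1+\mathfrak n$. They inherit from the current algebra the local Poisson bracket $\int dz\,\str(y[x,\cD])$. Here $x$ is any matrix with $\delta H=\int dz\,\str(x\,\delta u)$ for $\delta u\in\mathfrak b$, and $y$ is the same for $\widetilde H$.\footnote{We grade by $j$ rather than by the $sl(2)$ triple through $\Lambda$. Both choices give the Dirac bracket on the highest weight slice \cite{fortw}. We use this fact only to name the algebras.}

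Each gauge orbit contains a unique operator for which $u$ is supported in the last rows $(\mu,\ell_\mu-1)$. Indeed, this requirement is the recursion $g_{(\mu,j+1)}=g_{(\mu,j)}'+g_{(\mu,j)}(\Lambda-u)$ for the rows of $g$, which has a unique and local solution in $1+\mathfrak n$. In this gauge we identify the entry $((\mu,\ell_\mu-1),(\nu,j))$ of $u$ with $u^j_{\mu\nu}$. Introduce
\[
R_{(\mu,j),\nu}=\delta_{\mu\nu}\partial^j,\qquad
S_{\mu,(\nu,j)}=(M_{\mu\nu}\partial^{-j-1})_+ ,
\]
and the constant matrices $\pi_{\mu,(\nu,j)}=\delta_{\mu\nu}\delta_{j0}$ and $\iota_{(\mu,j),\nu}=\delta_{\mu\nu}\delta_{j,\ell_\mu-1}$. Direct multiplication gives
\begin{equation}
\cD R=\iota M,\qquad S\cD=M\pi,\qquad \pi R=S\iota=1 .
\label{RS}
\end{equation}

We claim that one may take $x=\res(RXS)$. Any $\delta u\in\mathfrak b$ is a sum of a variation within our gauge and a gauge variation $[\xi,\cD]$, $\xi\in\mathfrak n$. For the first one $S\delta uR=\delta M$, so $\int dz\,\str(x\,\delta u)=\delta H$. For the second one $S[\xi,\cD]R=S\xi\iota M$, because $\pi\xi=0$. A nonzero term $S_{\nu,(\rho,j)}\xi_{(\rho,j),(\mu,\ell_\mu-1)}$ of $(S\xi\iota)_{\nu\mu}$ requires $\ell_\mu\le j<\ell_\nu$. Hence $\Str(MXS\xi\iota)=0$ by \p{grad}, and the claim follows.

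Since $\cD$ is of first order with unit leading coefficient,
\[
[x,\cD]=(\cD RXS)_+\cD-\cD(RXS\cD)_+ .
\]
By \p{RS} this gives $S[x,\cD]R=(MX)_+M-M(XM)_+$. Pairing with $y=\res(RYS)$, we obtain \p{br2}. In particular, \p{br2} obeys the Jacobi identity and does not depend on the choice of gradients.

At $n=m=0$ the operator \p{M} has the form \p{normal}, with $k$ even blocks of length $r$ and $k$ odd blocks of length $s$. {\em In the corresponding $W$-superalgebra of $gl(kr|ks)$, the functionals $H_p$, $\Tr(\eps\Gam)$ and $\Tr(\epb\Gamma)$ generate $\partial_p$, $\eps D$ and $\epb\,\Db$, respectively.}

Indeed, suppose that $\delta H=\Tr(Z\delta L+\eps\,\delta\Gam+\epb\,\delta\Gamma)$. From \p{gauss},
\[
\Gb^{-1}\delta M\,G^{-1}=
\begin{pmatrix}\delta(\cL L)&\delta\Gam\,\cL\\ \cL\,\delta\Gamma&\delta\cL\end{pmatrix},
\]
so that $\delta H=\Str(X\delta M)$ with
\begin{gather}
X=G^{-1}\begin{pmatrix}Z&\epb\\-\eps&LZ\end{pmatrix}\cL^{-1}\Gb^{-1},
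\nonumber\\
MX=\Gb\begin{pmatrix}\cL LZ\cL^{-1}&\epb\,\Lb\\-\eps&\cL LZ\cL^{-1}\end{pmatrix}\Gb^{-1},
\qquad
XM=G^{-1}\begin{pmatrix}ZL&\epb\\-\eps L&LZ\end{pmatrix}G .
\label{MX}
\end{gather}
This $X$ is a gradient, because $(MX)_{21}=-\eps$. For $H_p$ we have $Z=L^{p/q-1}$. In each of the three cases $(MX)_+$ and $(XM)_+$ are the operators $\Bb$ and $B$ of \p{B}, as required.

The extended flows are Hamiltonian as well. Add $n$ odd and $m$ even blocks of length one, which gives a $W$-superalgebra of $gl(kr+m|ks+n)$ with
\[
\widehat M=\begin{pmatrix}M_+&\Phb\\-\Phi&\nabla\end{pmatrix},\qquad
\nabla=\partial+U .
\]
Build $H_p$ from $M=M_++\Phb\nabla^{-1}\Phi$ and take $X$ from \p{MX}. Then $\delta H_p=\Str(\widehat X\delta\widehat M)$, where
\begin{gather*}
\widehat X=\begin{pmatrix}1\\ \nabla^{-1}\Phi\end{pmatrix}X\,(1,\,-\Phb\nabla^{-1}),\\
\widehat M\widehat X=\begin{pmatrix}MX&-MX\Phb\nabla^{-1}\\0&0\end{pmatrix},\qquad
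\widehat X\widehat M=\begin{pmatrix}XM&0\\ \nabla^{-1}\Phi XM&0\end{pmatrix}.
\end{gather*}
Thus $\widehat X$ is a gradient, and \p{br2} gives $\partial_pU=0$. At $U=0$ the other blocks of the Hamiltonian flow are, by \p{act},
\[
\partial_pM_+=(\Bb_pM-MB_p)_+,\qquad \partial_p\Phb=\Bb_p\cdot\Phb,\qquad \partial_p\Phi=-\Phi\cdot B_p ,
\]
which is \p{rule}.

\bigskip

\noindent{\bf 4. First Hamiltonian structure.}
Let $n=m=0$. The usual shift $L\to L+\lambda$, at fixed $\cL,\Gamma,\Gam$, is the linear change of fields
\begin{equation}
M\to M_\lambda=M+\lambda\cL e_{11}.
\label{shift}
\end{equation}
It does not shift $M$ by a constant, and the bracket \p{br2} is quadratic, so one might expect higher powers of $\lambda$ in the transformed bracket. They cancel. For a gradient $X$ put
\begin{equation}
\ov P_X=\begin{pmatrix}\cL X_{11}&\cL X_{12}+\beta X_{11}\\0&\cL X_{11}\end{pmatrix},\qquad
P_X=\begin{pmatrix}X_{11}\cL&0\\X_{21}\cL+X_{11}\gamma&X_{11}\cL\end{pmatrix}.
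\label{P}
\end{equation}

{\em The pull-back of \p{br2} under \p{shift} is $\{\ ,\ \}_2+\lambda\{\ ,\ \}_1$, where
\begin{equation}
\{H,\widetilde H\}_1=\Str\left[(\ov P_X)_+MY+(MX)_+\ov P_Y-(P_X)_+YM-(XM)_+P_Y\right].
\label{br1}
\end{equation}
These are two compatible local Poisson brackets, both invariant under $D$ and $\Db$, and for all $q,s,k\ge1$}
\begin{equation}
\partial_p=\{H_p,\,\cdot\,\}_2=\{H_{p+q},\,\cdot\,\}_1,\qquad
\{H_p,H_l\}_1=\{H_p,H_l\}_2=0 .
\label{biham}
\end{equation}

To prove this, regard $H$ as a functional of $M_\lambda$. Because of the sign in the supertrace,
\[
\delta H=\Str(X\delta M_\lambda)-\lambda\Tr(X_{11}\delta\cL)=\Str(X_\lambda\delta M_\lambda),\qquad
X_\lambda=X+\lambda X_{11}e_{22}.
\]
Since $e_{11}e_{22}=e_{22}e_{11}=0$, we have
\begin{equation}
M_\lambda X_\lambda=MX+\lambda\ov P_X,\qquad X_\lambda M_\lambda=XM+\lambda P_X .
\label{lin}
\end{equation}
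The block $21$ of the first product does not depend on $\lambda$, so $X_\lambda$ is a gradient. Now substitute \p{lin} into \p{br2}, written as $\Str[(MX)_+MY-(XM)_+YM]$. The coefficient of $\lambda$ is \p{br1}, and that of $\lambda^2$ is
\[
\Str\left[(\ov P_X)_+\ov P_Y-(P_X)_+P_Y\right].
\]
Both products here are block triangular with two equal diagonal blocks, so their supertraces vanish. A linear change of fields preserves locality and the Jacobi identity. Hence $\{\ ,\ \}_2+\lambda\{\ ,\ \}_1$ is a local Poisson bracket for every $\lambda$, and the $\lambda^2$ term of its Jacobi identity is the Jacobi identity for \p{br1}.

The derivations $D,\Db$ preserve the second bracket because they are Hamiltonian. By \p{susy} and \p{susy2}, their action on $\cL,L,\Gamma,\Gam$ commutes with $L\to L+\lambda$. So they preserve the first bracket too.

The triangular form \p{Bp} and the first of eqs.\ \p{flows} imply
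\begin{equation}
\partial_pM_\lambda=\Bb_pM_\lambda-M_\lambda B_p ,
\label{Ml}
\end{equation}
with the same $\lambda$-independent $\Bb_p,B_p$. Apply \p{MX} to $H_p$ at the point $M_\lambda$. The explicit factors $L$ become $L+\lambda$, while $Z=L^{p/q-1}$ is unchanged. The resulting flow of $M_\lambda$ is
\[
(\Bb_p+\lambda\Bb_{p-q})M_\lambda-M_\lambda(B_p+\lambda B_{p-q})
=(\partial_p+\lambda\partial_{p-q})M_\lambda ,
\]
where $\partial_l=0$ for $l\le0$. Together with $\partial_pH_l=0$, this proves \p{biham}. It also shows that $H_1,\ldots,H_q$ are Casimirs of the first bracket.

Let us now impose $w=0$. For $H=\int dz\,\tr(\xi w)$ we have $Z=\partial^{-q}\xi$. By \p{MX}, this functional generates $\delta M=[\xi,M]$ for every value of $\lambda$. So $w$ is central in the first bracket, which therefore restricts to $w=0$ for any $k$.

For $k=1$ the whole pencil reduces locally. The coefficients of $M$ after the substitution $\partial\to\partial-w/q$ are invariant under $\delta M=[\xi,M]$, since $\delta w=-q\xi'$. Together with $w$ they form a new set of fields. Their mutual brackets are invariant by the Jacobi identity, and so do not contain $w$. The $H_p$ depend on these invariant fields only. The reduced second bracket is the principal $W$-superalgebra of $sl(s+q|s)$, which at $q=1$ is the $N=2$ super $W_{s+1}$ algebra (see \cite{bks}). For $k>1$ we keep $w$ in the second bracket as a time-independent field.

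For the hierarchies \p{ks} the new bracket is very simple. Let $q=1$, $w=0$, and normalize the superspace integral by $\int d^3z\,f=\int dz\,\Db Df$. For a superfield functional define $\cX$ by $\delta H=\int d^3z\,\tr\res(\cX\delta\cL)$, and define $\cY$ likewise for $\widetilde H$. {\em Then
\begin{equation}
\{H,\widetilde H\}_1=\int d^3z\,\tr\res\left[\cY\left((\cL\cX)_+\cL-\cL(\cX\cL)_+\right)\right].
\label{gd}
\end{equation}
Thus the first Hamiltonian structure of the third family is the second Gelfand--Dickey bracket of a bosonic operator of order $s$, with its fields replaced by $N=2$ superfields.}

Indeed, a variation $\delta\cK$ of order at most $s-1$, at fixed $\cL,\beta,\gamma$, changes only the highest component of the superfield $\cL$, by $\delta(\Db D\cL)=\delta\cK$. It gives $\delta H=\Tr(\cX\delta\cK)$. Therefore $X_{11}-\cX$ is a sum of a differential operator and an operator of order at most $-s-1$. Functionals of the lowest component of $\cL$ have gradients of the form $Y_{22}e_{22}$. So the first bracket of $H$ with this component is the coefficient of $\lambda$ in the block $22$ of $(M_\lambda X_\lambda)_+M_\lambda-M_\lambda(X_\lambda M_\lambda)_+$. By \p{P} and \p{lin},
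\[
\{H,\cL\}_1=(\cL X_{11})_+\cL-\cL(X_{11}\cL)_+=(\cL\cX)_+\cL-\cL(\cX\cL)_+ .
\]
Let $D,\Db$ act also on any test superfields contained in $H$. They then annihilate $H$ and preserve the bracket, so they commute with $\{H,\,\cdot\,\}_1$. The last equation therefore holds for the whole superfield, which proves \p{gd}.

To use \p{gd} we need the superfield gradient of $H_p$, found for $k=1$ in \cite{dg2}. With $\eta=\cL^{-1}\delta\cL$ we have $\delta L=-D(\Db\eta+[\Gamma,\eta])$. Then \p{susy2} gives
\begin{equation}
\delta H_p=-\Tr D\Db(L^{p-1}\eta)=\int d^3z\,\tr\res(L^{p-1}\cL^{-1}\delta\cL),
\label{dH}
\end{equation}
that is, $\cX=L^{p-1}\cL^{-1}$.

Let us add that \p{Ml} yields a zero-curvature representation in $gl(kr|ks)$ for every $q$. Let $\cD_\lambda$ be the gauge-fixed first-order operator corresponding to $M_\lambda$. Division with remainder gives uniquely $RB_p=V_pR+C_pM_\lambda$, where $C_p=(RB_pM_\lambda^{-1})_+$ and $V_p$ is a matrix of local functions, polynomial in $\lambda$. Modulo left differential multiples of $M_\lambda$, eqs.\ \p{RS} and \p{Ml} give
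\[
(\partial_p\cD_\lambda)R\equiv-\cD_\lambda RB_p\equiv[V_p,\cD_\lambda]R .
\]
Uniqueness of the remainder then implies $\partial_p\cD_\lambda=[V_p,\cD_\lambda]$.

\bigskip

\noindent{\bf 5. Examples.}
We take $n=m=0$ and $w=0$. At $q=1$ one has $A_2=I\partial^2-2D\Db J_1$. The gradient of $H_3$ is read off from $(\cX\cL)_+=A_2$, and we write $X_j=\delta H/\delta J_j$.

\medskip
\noindent{1. The $q=1$, $s=1$ case, with arbitrary $k$.}

The bracket \p{gd} is the $gl(k)$ current algebra in $N=2$ superspace, $\{H,J_1\}_1=-X_1'-[J_1,X_1]$. For $H_3$ we find $X_1=J_1^2-[D,\Db]J_1$, and therefore
\begin{equation}
\partial_2J_1=([D,\Db]J_1-J_1^2)'+[J_1,[D,\Db]J_1].
\end{equation}
This agrees with the second flow of the matrix $a=4$ KdV hierarchy in \cite{ks}.

\medskip
\noindent{2. The $q=1$, $s=2$ case, with $k=1$.}

Substituting $\cX=\partial^{-1}X_2+\partial^{-2}X_1$ into \p{gd}, we obtain
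\begin{align}
\{H,J_1\}_1&=(X_2'-J_1X_2-2X_1)',\nonumber\\
\{H,J_2\}_1&=J_2'X_2+2J_2X_2'-h''-J_1h',\qquad h=X_1+J_1X_2-X_2' .
\label{bous1}
\end{align}
The Hamiltonians following from \p{dH} are
\begin{equation}
H_2=\int d^3z\left(J_2-\tfrac12J_1^2\right),\qquad
H_3=\int d^3z\left(\tfrac13J_1^3-J_1J_2-\tfrac12J_1[D,\Db]J_1\right).
\end{equation}
For $H_2$ one has $X_2=1$, $h=0$, and \p{bous1} is the translation in $z$. For $H_3$ one has $X_2=-J_1$, $h=-J_2-2D\Db J_1$, and
\begin{align}
\partial_2J_1&=(2J_2-J_1'+2[D,\Db]J_1-J_1^2)',\nonumber\\
\partial_2J_2&=(J_2+2D\Db J_1)''-2J_2J_1'+2J_1D\Db J_1' .
\end{align}
This is the $N=2$ $a=5/2$ Boussinesq equation in the basis of \cite{ks}. Its first Hamiltonian structure is thus \p{bous1}.

\medskip
\noindent{3. The $q=2$, $s=1$ case, with $k=1$.}

Put $\cL=\partial+J$ and $A_2=\partial^2+T$. Then $\Ab_2=\partial^2+T-2J'$, and the second flow with its constraints is
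\begin{equation}
\partial_2J=(J'-J^2-T)',\qquad DT=0,\qquad \Db(T-2J')=0 .
\end{equation}
For $T$ and the components $\chi=\Db J$, $\ov\chi=DJ$, $v=D\Db J$ it gives
\begin{gather}
\partial_2T=-2v',\qquad \partial_2v=-(v'+2Jv+2\ov\chi\chi)',\nonumber\\
\partial_2\chi=-(\chi'+2J\chi)',\qquad \partial_2\ov\chi=(\ov\chi{}'-2J\ov\chi)' .
\end{gather}
In the bosonic limit $L=\partial^2+T-(\partial+J)^{-1}v$ is the Lax operator of the Yajima--Oikawa hierarchy. We obtain its $N=2$ supersymmetric bi-Hamiltonian extension, with the principal $W$-superalgebra of $sl(3|1)$ as the second structure.

\bigskip

\noindent{\bf 6. Involution properties.}
It was conjectured in \cite{ks} that for every $s$ the matrix hierarchy \p{ks} admits, in a suitable basis, an involution with $J_j^*=(-1)^jJ_j^T$ which exchanges the two chiralities. In the scalar case such a symmetry was obtained in \cite{dg2} from the adjoint of $\cL$. The same idea works for all $q,s,k,n,m$.

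Let $(o\,\partial^j)^\dagger=(-\partial)^jo^T$. This operation reverses products, with a minus sign when both factors are fermionic. Put $\kappa=i^{q-1}$ and ${\cal I}=\diag((-i)^{d_a})$, so that ${\cal I}^2=\sigma$. Define an antilinear map, which commutes with $\partial$ and preserves the order of factors, by
\begin{equation}
\begin{array}{ll}
\cL^*=(-1)^s\cL^\dagger,&\quad \cK^*=(-1)^r\cK^\dagger,\\[1mm]
\beta^*=-\kappa(-1)^s\gamma^\dagger,&\quad \gamma^*=-\kappa(-1)^s\beta^\dagger,\\[1mm]
F^*=i^{s-1}{\cal I}\Fb^T,&\quad \Fb^*=i^{s-1}F^T{\cal I},\\[1mm]
\phi^*=-\kappa i^{s-1}\sigma{\cal I}\phb^T,&\quad \phb^*=-\kappa i^{s-1}\phi^T\sigma{\cal I}.
\end{array}
\label{inv}
\end{equation}
The negative parts of the first two lines agree with the last two lines, because
\begin{gather*}
\cL_-^\dagger=-F^T\sigma\partial^{-1}\Fb^T,\qquad \cK_-^\dagger=\phi^T\sigma\partial^{-1}\phb^T,\\
\beta_-^\dagger=-F^T\partial^{-1}\phb^T,\qquad \gamma_-^\dagger=-\phi^T\partial^{-1}\Fb^T .
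\end{gather*}
All numerical factors in \p{inv} have modulus one, so the map squares to the identity. Using $\kappa^2=(-1)^{q-1}$ in \p{L}, we find
\[
L^*=(-1)^q\Lb^\dagger,\qquad A_p^*=(-1)^p\Ab_p^\dagger,\qquad
\Gamma^*=-\kappa\Gam^\dagger,\qquad w^*=-w^T .
\]
It follows that for every field $f$
\begin{equation}
(Df)^*=\kappa\Db f^*,\qquad (\Db f)^*=\kappa Df^*,\qquad
(\partial_pf)^*=(-1)^{p+1}\partial_pf^* .
\end{equation}
The first relation is checked on $\cL,\beta,L,\Gamma,\Phi,\Phb$ from \p{susy}, \p{susy2} and the identity $f^T\cdot O^\dagger=(O\cdot f)^T$ for bosonic $O$. The second is its conjugate. The third then needs checking only on $\cL,L,F,\Fb$, where it results from substituting $A_p^*$ and $\Ab_p^*=(-1)^pA_p^\dagger$ into \p{flows} and \p{rule}.

The required basis is given by symmetric ordering,
\begin{equation}
\cL_+=I\partial^s+\frac12\sum_{j=1}^s\left(\widetilde J_j\partial^{s-j}+\partial^{s-j}\widetilde J_j\right),
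\qquad \widetilde J_j^{\,*}=(-1)^j\widetilde J_j^{\,T}.
\end{equation}
At $q=1$ this proves the conjecture. It gives $\widetilde J_2=J_2-\frac12J_1'$ for $s=2$, and $\widetilde J_2=J_2-J_1'$, $\widetilde J_3=J_3-\frac12J_2'$ for $s=3$, which are the two bases found in \cite{ks}.

\bigskip

\noindent{\bf 7. Conclusion.}
We have shown that the extended matrix $N=2$ $(1,s)$-KdV hierarchies are the first members of a series defined for every order $q$ by the Berezinian \p{L}. For $q>1$ the supersymmetry closes on the time $t_q$ rather than on the space coordinate. At $n=m=0$ all these hierarchies are bi-Hamiltonian and have a zero-curvature representation. This supplies the first Hamiltonian structure \p{gd} of the whole third family of $N=2$ KdV hierarchies.

For $n+m>0$ we have proved consistency, supersymmetry and the involution property, but obtained only one Hamiltonian structure, and only for $s\ge1$. The shift \p{shift} does not preserve the form of $M_-$ in \p{M}, so a compatible bracket for the extended hierarchies would require a different construction.

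\end{document}
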